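\documentclass[a4paper,12pt]{article}
\usepackage{a4wide,cite,amsmath,amssymb}
\usepackage[T1]{fontenc}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\ep}{\epsilon}
\newcommand{\dd}{{\rm d}}
\newcommand{\dk}[1]{[{\rm d}k_{#1}]}
\newcommand{\lla}{\big\langle\!\big\langle}
\newcommand{\rra}{\big\rangle\!\big\rangle}
\newcommand{\NtLO}{N$^3$LO}
\newcommand{\Em}{E_{\rm max}}
\newcommand{\FLM}{F_{\rm LM}}
\newcommand{\FLV}{F_{\rm LV}}
\newcommand{\cB}{{\mathcal B}}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\cI}{{\mathcal I}}
\newcommand{\cJ}{{\mathcal J}}
\newcommand{\cK}{{\mathcal K}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\cM}{{\mathcal M}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cP}{{\mathcal P}}
\newcommand{\cQ}{{\mathcal Q}}
\newcommand{\cR}{{\mathcal R}}
\newcommand{\cV}{{\mathcal V}}
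\newcommand{\sP}{{\mathsf P}}

\begin{document}

\begin{center}
{\Large\bf Local subtractions with analytic integrated counterterms\\[2mm]
for color-singlet production at N$^{\bf 3}$LO QCD}\\[6mm]
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We derive a subtraction formula for the fully-differential production of an arbitrary color-singlet state in hadron collisions through \NtLO{} QCD, in all partonic channels. Soft and collinear singularities cancel point by point in phase space, and there is no slicing parameter. The only third-order integrated counterterms are the known \emph{inclusive} Drell-Yan and Higgs coefficient functions. The rest of the calculation consists of an NNLO cross section for color-singlet plus jet production, for which a local analytic scheme exists, and four NLO-like terms. We give these terms explicitly and express their integrated counterterms through two-loop beam functions. Neither the \NtLO{} rapidity distribution nor three-loop beam or soft functions are required.
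\end{abstract}

\tableofcontents

\section{Introduction}
\label{sec:intro}

Measurements of Drell-Yan, Higgs and diboson production at the LHC are reaching a precision at which third-order QCD corrections matter. Since these measurements are made in fiducial volumes, the corrections are needed in fully-differential form. This calls for a method that cancels infrared singularities for any observable. Ideally, the method is \emph{local}, so that counterterms remove the singularities point by point and no small cutoff appears. It should also be \emph{analytic}, so that the divergent integrals of the counterterms need not be evaluated numerically.

At next-to-next-to-leading order (NNLO), Caola, Melnikov and R\"ontsch~\cite{CMR19} obtained formulas with both properties for generic color-singlet production, using the nested soft-collinear scheme~\cite{CMR17}. That scheme has since been extended to all processes with massless partons~\cite{Devoto25}. Local and analytic results for color singlets also exist in the CoLoRFulNNLO framework~\cite{colorful}.

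We know of no comparable result for hadron collisions at the next order, \NtLO. Differential predictions for Drell-Yan and photon-pair production~\cite{DYslicing,diphoton} rely on slicing~\cite{qt}. The projection-to-Born method~\cite{P2B} is local and has been applied to Higgs production~\cite{HiggsP2B}, but its integrated counterterm is the \NtLO{} rapidity distribution. Analytically, this function of two momentum fractions is known only in part. A threshold expansion exists for Higgs production~\cite{DMP}, and Devoto, Mistlberger and Vita~\cite{DMV} have recently computed all terms that are singular when one of the two fractions approaches one. A complete local subtraction at \NtLO{} has been carried out for $e^+e^-\to 2$~jets~\cite{eejets}, where there is no initial-state radiation.

Since the NNLO problem is solved for the production of a color singlet and a jet, the remaining obstacle is the set of configurations in which no jet is left. These are of three kinds: 1)~all radiation is soft; 2)~energetic partons move along one beam; 3)~energetic partons move along both beams. Configurations 1) and 2) contain the limits that are new at third order, but they depend on at most one momentum fraction. Configurations 3) depend on two fractions, but at \NtLO{} they involve only products of first- and second-order limits.

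In this paper we treat the two groups by different means. We subtract 1) and 2) using Drell-Yan and Higgs matrix elements, with weights chosen so that they integrate to inclusive cross sections. We then isolate 3) with a partition function that is linear in the momentum flowing into each hemisphere. This linearity removes the soft singularities of two of the three emitted partons, and it allows us to integrate their collinear counterterms by an algebraic identity for beam functions. The outcome, Eq.~\eqref{eq:master} together with Eqs.~\eqref{eq:SR}--\eqref{eq:SC}, extends the result of Ref.~\cite{CMR19} by one perturbative order. It involves no expansion in the momentum fractions. The terms left out in Refs.~\cite{DMP,DMV} are contained in convergent four-dimensional integrals.

Several ideas that we use are due to others. Physical matrix elements serve as counterterms in antenna subtraction~\cite{antenna} and in the projection-to-Born method. That the process dependence of the unresolved region resides in the virtual amplitude is familiar from $q_T$ subtraction~\cite{universality}, where the inclusive cross section has also been used to approximate a missing third-order coefficient~\cite{Cieri}. The separation of a third-order quantity into an inclusive part and an NLO-like remainder was developed for soft functions in Ref.~\cite{softsimple}. The absence of soft singularities in the energy flow near a beam underlies nucleon energy correlators~\cite{NEC}, and the promotion of slicing integrals to local counterterms is discussed in Ref.~\cite{Herzog}. To our knowledge, the weights in Eq.~\eqref{eq:w}, the partition in Eq.~\eqref{eq:D}, the counterterm in Eq.~\eqref{eq:K} and the resulting formula are new.

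The paper proceeds as follows. Section~\ref{sec:overview} states the results that we take from the literature and derives the subtraction formula. Section~\ref{sec:results} gives its terms in four dimensions and shows that they are finite. In Section~\ref{sec:channels} we specialize to quark- and gluon-initiated processes. Section~\ref{sec:validation} contains analytic checks; we have not implemented the formulas numerically. We conclude in Section~\ref{sec:conclusions}. The integrated subtraction terms are computed in two appendices.

\section{Overview of the subtraction scheme}
\label{sec:overview}

\subsection{Notation and factorization formulas}
\label{sec:notation}

We consider the production of a color-singlet state $X$ with momentum $q$, mass $Q$ and rapidity $Y$, accompanied by massless partons with momenta $k$. We work in $d=4-2\ep$ dimensions, set $\mu_R=\mu_F=\mu$ and write $a_s=\alpha_s(\mu)/(2\pi)$. Perturbative orders are counted relative to the Born process.

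Let $v^\pm=v^0\pm v^3$, and let $S$ be the hadronic center-of-mass energy squared. At fixed $k$, the measure for the incoming momentum fractions is
\be
\dd x_1\dd x_2=\frac{\dd q^+\dd q^-}{S}=\frac{\dd Q^2\dd Y}{S}=\dd\xi_1\dd\xi_2,
\qquad \xi_{1,2}=\frac{Qe^{\pm Y}}{\sqrt S}.
\ee
The phase space is therefore exactly $\dd\Phi_B\prod\dk{}$, with $\dk{}=\dd^{d-1}k/(2E(2\pi)^{d-1})$. The Born variables $\Phi_B$ are $\xi_{1,2}$ and the momenta of the constituents of $X$ in its rest frame. From now on we use the longitudinally boosted frame with $Y=0$, from which this rest frame is reached by a transverse boost. The incoming partons have $\omega_1=p_1^+$ and $\omega_2=p_2^-$, where
\be
\omega_{1,2}=m_T+\sum k^\pm,\qquad m_T^2=Q^2+\Big(\sum\vec k_\perp\Big)^2 .
\label{eq:omega}
\ee
We also use $z_i=Q/\omega_i=\xi_i/x_i$ and $u_i=\omega_i-Q$. Removing a parton from an event at fixed $\Phi_B$ gives another physical event, so no further momentum mapping is needed.

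A \emph{weight} $G_{ab}(\omega_1,\omega_2)$ is a function of the incoming flavors and momenta, which may also depend on the final state. A kernel $M$ acts on the first beam, at fixed final state, by
\be
(M_1G)_{cb}(\omega_1,\omega_2)=\sum_a\int_0^1\frac{\dd z}{z}\,M_{ca}(z;\omega_1)\,G_{ab}(\omega_1/z,\omega_2),
\label{eq:conv}
\ee
and similarly on the second. One such kernel is the $\overline{\rm MS}$ counterterm of the parton distribution functions (PDFs), $\Gamma=1+a_s\hat P^{(0)}/\ep+\dots$. Multiplication by $\omega$ is denoted by $\Omega$.

Let $\cF^X_{ab}=|\cM^X_{ab}|^2/(2\omega_1\omega_2)$ be the UV-renormalized squared amplitude, including loop corrections. It is averaged over initial and summed over final spins and colors. We define
\be
\langle G\rangle_X=\sum_{n\ge0}\frac1{n!}\int\dk{}^n\sum_{a,b}(\Gamma_1\Gamma_2G)_{ab}\,\cF^X_{ab},
\label{eq:bracket}
\ee
where final-state flavors are summed, and $\omega_{1,2}$ are set to the values in Eq.~\eqref{eq:omega} after the convolutions. The cross section for an infrared-safe observable $\cO$ is
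\be
\sigma=\int\dd\Phi_B\,\langle\cL\,\cO\rangle_X,\qquad
\cL_{ab}(z_1,z_2)=f_a(\xi_1/z_1)\,f_b(\xi_2/z_2).
\ee
We write $\cO_B$ and $B^X_{ab}$ for $\cO$ and $\cF^X_{ab}$ in the absence of radiation.

We use the following factorization formulas.
\begin{itemize}
\item[(F1)] If $z_2\to1$, all emitted partons have $k^-\le u_2\ll Q$, so they are soft or collinear to $p_1$. At each loop order~\cite{CdFR,EMV,LMT},
\be
\cM^X_{ab}(\{k\})\to\sum_{c,\lambda}{\rm Sp}^\lambda_{ca}(\{k\})\,\cM^{X,\lambda}_{cb}(\Phi_B),
\label{eq:F1}
\ee
where $\lambda$ is the helicity of $c$. The factor ${\rm Sp}$ depends neither on $X$ nor on the spin of $b$. The same holds for $z_1\to1$.

\item[(F2)] Tree amplitudes obey the soft, collinear, triple-collinear and soft-collinear formulas of Ref.~\cite{CG}. If a set $A$ of partons becomes collinear to $p_1$, then
\be
\cF_{ab}(A,\dots)\to\sum_c\cP_{ca}(A)\,\cF_{cb}(\dots),\qquad
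\cP_{ca}(k)=\frac{2g_s^2}{p_1^+k^-}\,P_{ca}\Big(1-\frac{k^+}{p_1^+},\ep\Big).
\label{eq:F2}
\ee
Spin indices of $c$ are implicit, and momentum fractions are defined by plus components. The limits along the two beams are independent, and strongly ordered limits follow by iteration. For a single collinear parton, Eq.~\eqref{eq:F2} extends to one loop~\cite{oneloop}. The one-loop terms that violate strict factorization are anti-Hermitian and cancel in $\cF$~\cite{CdFR}.

\item[(F3)] The integral of $\cP(A)$, summed over $A$, at fixed $z=1-\sum k^+/p_1^+$ and $t=zp_1^+\sum k^-$ is the bare zero-jettiness beam function~\cite{RW}. We integrate it over $t$ with the factor $\exp(-\sum k^-/\Lambda)$, where $\Lambda$ is an arbitrary scale, and call the resulting kernel $\cB=1+\cB^{(1)}+\cB^{(2)}+\dots$. This is a Laplace transform in $t$, so renormalization and matching~\cite{beam1} take the form
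\be
\cB\,\Gamma=Z\,\cI,\qquad [Z,\Omega]=0 .
\label{eq:F3}
\ee
Here $Z$ is multiplication by a function of $\omega$ and flavor, and $\cI$ is finite. We need $\cI$ through two loops~\cite{beam2}.
\end{itemize}

We also use two further results.
\begin{itemize}
\item[(R1)] Inclusive partonic cross sections are known analytically through \NtLO{} for Higgs production in the heavy-top limit~\cite{inclH}, for a charged vector current~\cite{inclW}, and for a neutral vector current with arbitrary quark charges~\cite{inclZ}.
\item[(R2)] The NNLO cross section for a color singlet and a jet can be written as a sum of locally subtracted four-dimensional integrals with analytic integrated counterterms~\cite{Devoto25}. Each term is bilinear in tree amplitudes or finite remainders, and has a process-independent coefficient.
\end{itemize}

As is usual in work on subtractions, we take three facts from infrared power counting. Singularities arise only in soft and collinear limits; they are logarithmic; and corrections to the factorization formulas are suppressed by a positive power. An integrand is then integrable in four dimensions if it is power suppressed in every such limit, including simultaneous and iterated ones. Below, ``suppressed by $x^\delta$'' means relative to the logarithmically singular terms, for some $0<\delta\le1$.\footnote{For observables with sharp cuts, this is understood after integrating the absolute value over $\Phi_B$.}

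\subsection{Extraction of soft and one-beam singularities}
\label{sec:onebeam}

We first remove the spin dependence from Eq.~\eqref{eq:F1}. Upon squaring, the flavor $c$ is fixed by the external flavors. The color structure of the Born amplitude is unique, because $X$ is colorless. What is left is a density matrix $\rho^{\lambda\lambda'}$ for the helicity of $c$. For a quark it is diagonal, by chirality conservation. For a gluon, $\rho^{+-}$ changes sign if all $k$ are rotated by $\pi/2$ around the beam. In both cases, a reflection of all $k$ in a plane containing the beam exchanges $\rho^{++}$ and $\rho^{--}$.

These transformations preserve the measure. We therefore average every integrand for $X$, at fixed $\Phi_B$, over four configurations of the radiation: the original one, the rotated one, and their mirror images.\footnote{In $d$ dimensions one averages over all transverse rotations and reflections. The two averages have the same integral for $d=4$.} This average is implied from now on. It makes the density matrix proportional to the identity, so that
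\be
\cF^X_{ab}\to\sum_c\rho_{ca;b}(\{k\})\,B^X_{cb}\qquad\text{for }z_2\to1,
\label{eq:rho}
\ee
with $\rho_{ca;b}$ independent of $X$.

To each unordered pair of flavors $V=\{a,b\}$ that can annihilate into $X$ we assign a \emph{reference process}, also called $V$. For $\{g,g\}$ it is the production of a Higgs boson of mass $Q$ in the heavy-top limit. For $\{q,\bar q'\}$ it is the production of a vector boson of mass $Q$ that couples only to this pair, through a vector current. We normalize $B^V$ to one at lowest order and define
\be
r_{ab}(\Phi_B)=B^X_{ab}/B^V_{ab},\qquad V=\{a,b\}.
\ee
This ratio is a series in $a_s$ with finite coefficients, since the infrared poles of the two amplitudes are given by the same factor.

For $b\in V$, let $\tilde b$ be the other member of the pair. We introduce
\be
\phi_{1,ab}^V(z)=\begin{cases}r_{\tilde bb}\,\cL_{ab}(z,1),&b\in V,\\0,&b\notin V,\end{cases}
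\qquad
\phi_{2,ab}^V(z)=\begin{cases}r_{a\tilde a}\,\cL_{ab}(1,z),&a\in V,\\0,&a\notin V.\end{cases}
\ee
With $z=z_1z_2$ and $y=\ln z_1/\ln z\in[0,1]$, the weight of the reference process is
\be
w^V_{ab}(z_1,z_2)=\begin{cases}y\,\phi^V_{1,ab}(z)+(1-y)\,\phi^V_{2,ab}(z),&a\in V\text{ and }b\in V,\\
\phi^V_{1,ab}(z)+\phi^V_{2,ab}(z),&\text{otherwise}.\end{cases}
\label{eq:w}
\ee
For a function or kernel $g$, we define the subtracted cross section
\be
\lla g\rra=\langle g\,\cL\,\cO\rangle_X-\cO_B\sum_V\langle g\,w^V\rangle_V .
\label{eq:double}
\ee
We have to show that the subtraction term can be integrated, and that it cancels the singularities at $z_1\to1$ and $z_2\to1$.

To integrate it, we write
\be
\langle w^V\rangle_V=\sum_{a,b}\int\frac{\dd z_1\dd z_2}{z_1z_2}\,C^V_{ab}(z_1,z_2)\,w^V_{ab},
\ee
where $C^V_{ab}$ is the partonic rapidity distribution. Exchanging the beams gives $C^V_{ab}(z_1,z_2)=C^V_{ba}(z_2,z_1)$. If $a,b\in V$, we also have $C^V_{ab}=C^V_{ba}$. This is trivial for $a=b$; otherwise it follows from charge conjugation combined with the relabeling $q\leftrightarrow q'$. Hence $C^V_{ab}$ is symmetric in $z_1$ and $z_2$ in exactly those channels in which $y$ appears. Since $y\to1-y$ under $z_1\leftrightarrow z_2$, we may replace $y$ by $1/2$. The weight then depends on $z$ only, and we find
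\be
\Sigma_{\rm inc}\equiv\cO_B\sum_V\langle w^V\rangle_V
=\cO_B\sum_{V,a,b}n^V_{ab}\int_0^1\frac{\dd z}{z}\,c^V_{ab}(z)\big[\phi^V_{1,ab}(z)+\phi^V_{2,ab}(z)\big].
\label{eq:inc}
\ee
Here $n^V_{ab}=1/2$ if $a,b\in V$, and $n^V_{ab}=1$ otherwise. The function
\be
c^V_{ab}(z)=\int\dd z_1\dd z_2\,\delta(z-z_1z_2)\,C^V_{ab}(z_1,z_2)
\ee
is known from (R1). Indeed, $z=Q^2/s$ with $s=\omega_1\omega_2$, and the total partonic cross section is $\sigma_0(Q)\,z\,c^V_{ab}(z)$. The factor $\sigma_0$ is fixed by $c^V_{ab}=\delta(1-z)$ at leading order.

To see the cancellation, let $z_2\to1$. Reference processes with $b\notin V$ have no leading term in Eq.~\eqref{eq:rho}. For the others, $w^V_{ab}\to r_{\tilde bb}\,\cL_{ab}(z_1,1)$, so that
\be
\sum_Vw^V_{ab}\,\cF^V_{ab}\to\cL_{ab}(z_1,1)\sum_{V\ni b}\rho_{\tilde ba;b}\,r_{\tilde bb}\,B^V_{\tilde bb}
=\cL_{ab}(z_1,1)\sum_c\rho_{ca;b}\,B^X_{cb}.
\ee
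This is also the limit of $\cL_{ab}\cF^X_{ab}$, and $\cO\to\cO_B$. The leading terms in Eq.~\eqref{eq:double} thus cancel for each multiplicity and at each order in $a_s$.

The discontinuity of $y$ at $z_1=z_2=1$ does not spoil this. For $a,b\in V$ we have $w^V-\phi^V_1=(\phi^V_2-\phi^V_1)\ln z_2/\ln z$. If $a=\tilde b$, then $\phi^V_1(1)=\phi^V_2(1)$, and this difference is $O(1-z_2)$. In the remaining case $a$ and $b$ are identical quarks or antiquarks, and the difference is $O((1-z_2)/(1-z))$. But then the matrix element has no leading soft term and is suppressed by $(1-z)^\delta$. The product is again suppressed by $(1-z_2)^\delta$.

The cancellation persists if collinear kernels, such as $\Gamma$ or $\cP$, stand between the weight and the matrix element. A kernel on the first beam only modifies the process-independent factor $\rho$. A kernel on the second beam is forced into its soft limit by $z_2\to1$. There its leading term preserves flavor and is independent of spin, while all other terms are power suppressed. Color and spin correlations also modify only $\rho$. Repeating the argument for $z_1\to1$, we conclude that in every event and counter-event the difference between $X$ and the reference processes is suppressed by
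\be
(u_{\rm min}/Q)^\delta,\qquad u_{\rm min}=\min(u_1,u_2).
\label{eq:supp}
\ee
Here $u_{1,2}$ refer to the arguments of $\cL$ and $w^V$.

\subsection{Extraction of two-beam collinear singularities}
\label{sec:twobeam}

It remains to compute $\lla1\rra$. We define
\be
t_{1,2}(k)=\max(0,k^\pm-k^\mp),\qquad
\tau=\sum\min(k^+,k^-)+m_T-Q,\qquad W_i=u_i-\tau .
\ee
The variable $\tau$ is the zero-jettiness plus a recoil term. It is infrared safe, and it vanishes only if there is no jet. For the values of $\omega_i$ in Eq.~\eqref{eq:omega},
\be
W_i=\sum t_i(k)\ge0 .
\label{eq:Wsum}
\ee
Convolutions can only increase $\omega_i$, so $0\le\tau\le u_{\rm min}$ in all terms. Our partition is
\be
1=(1-D)+D,\qquad D=\frac{W_1W_2}{u_1u_2}=\Big(1-\frac\tau{u_1}\Big)\Big(1-\frac\tau{u_2}\Big).
\label{eq:D}
\ee

Consider first $\Sigma_{\rm jet}=\lla1-D\rra$. Since $0\le1-D\le2\tau/u_{\rm min}$, Eq.~\eqref{eq:supp} shows that its integrand is suppressed by
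\be
\frac{\tau}{u_{\rm min}}\Big(\frac{u_{\rm min}}Q\Big)^\delta\le\Big(\frac\tau Q\Big)^\delta .
\label{eq:jetsupp}
\ee
All singularities of configurations without a jet are therefore absent. Through \NtLO, $\Sigma_{\rm jet}$ is the difference of NNLO cross sections for $X+{\rm jet}$ and $V+{\rm jet}$ with infrared-safe weights. We compute it using (R2), with the same parton momenta for $X$ and $V$, and we treat $r_{ab}$ as the square of a finite Wilson coefficient of $V$. Finite remainders inherit Eq.~\eqref{eq:F1}, because the same pole operator is removed from both processes. Hence Eq.~\eqref{eq:jetsupp} holds for each event and counter-event of the NNLO formula.

The term $\lla D\rra$ is singular when the partons selected by $W_1$ and $W_2$ become collinear to the beams. To subtract these singularities, we introduce a finite and a bare kernel,
\be
\cK=\Omega-\cI^{-1}\Omega\,\cI,\qquad \cK^{\rm b}=\Omega-\cB^{-1}\Omega\,\cB=\cB^{-1}[\cB,\Omega].
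\label{eq:K}
\ee
The inverses are series in $a_s$, and both kernels start at order $a_s$. Equation~\eqref{eq:F3} implies
\be
\Gamma\,\cI^{-1}\Omega\,\cI=\cB^{-1}Z\,\Omega\,Z^{-1}\cB\,\Gamma=\cB^{-1}\Omega\,\cB\,\Gamma .
\ee
Since $W_i=\Omega_i-Q-\tau$, and $Q+\tau$ is unaffected by convolutions, we obtain
\be
\Gamma_i\,(W_i-\cK_i)=(W_i-\cK^{\rm b}_i)\,\Gamma_i .
\label{eq:key}
\ee
The left-hand side contains the finite kernel $\cK$, which is given in Appendix~\ref{app:K}. On the right-hand side, $W_i$ is the sum over partons in Eq.~\eqref{eq:Wsum}, and $\cK^{\rm b}$ is a phase-space integral of splitting functions. Its integrand will be our local counterterm.

We now write $W_i=(W_i-\cK_i)+\cK_i$ for both beams. Kernels that act on different beams commute, so
\be
\boxed{\;\sigma=\int\dd\Phi_B\,\Big[\Sigma_{\rm inc}+\Sigma_{\rm jet}+\Sigma_{\{4,5\}}+\Sigma_{\{4\}}+\Sigma_{\{5\}}+\Sigma_\emptyset\Big],\;}
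\label{eq:master}
\ee
where, with $U=1/(u_1u_2)$,
\be
\begin{aligned}
\Sigma_{\{4,5\}}&=\lla(W_1-\cK_1)(W_2-\cK_2)\,U\rra,&\qquad
\Sigma_{\{4\}}&=\lla(W_1-\cK_1)\,\cK_2\,U\rra,\\
\Sigma_{\{5\}}&=\lla(W_2-\cK_2)\,\cK_1\,U\rra,&
\Sigma_\emptyset&=\lla\cK_1\cK_2\,U\rra.
\end{aligned}
\label{eq:four}
\ee
The subscript is the set $J$ of \emph{tagged} partons: parton 4 is selected by $W_1$ and parton 5 by $W_2$. They are different partons, because $t_1(k)t_2(k)=0$. Each $\Sigma_J$ therefore starts at order $a_s^2$, and at \NtLO{} we need only its first correction.

These steps can be carried out with auxiliary cuts $u_{1,2}>u_0$ and, in $\Sigma_{\rm jet}$, $\tau>\tau_0$. The contributions of $X$ and $V$ are then separately finite, and we may set $\ep=0$ in $r$ and $\cK$. By Eqs.~\eqref{eq:supp} and~\eqref{eq:jetsupp}, the omitted regions vanish as a power of $u_0$ or $\tau_0$ at each order in $\ep$. The cuts are absent from the final formulas.

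\section{Color-singlet production through \NtLO}
\label{sec:results}

\subsection{Subtraction operators}

Fix $J$. We multiply the weights $\cL$ and $w^V$ by $U$, apply $\cK_1$ if $4\notin J$, and apply $\cK_2$ if $5\notin J$. Calling the results $\cL^J$ and $w^{V,J}$, we define
\be
\FLM^J=\sum_{a,b}\Big[\cL^J_{ab}\,\cO\,\cF^{X,\rm tree}_{ab}-\cO_B\sum_Vw^{V,J}_{ab}\,\cF^{V,\rm tree}_{ab}\Big].
\label{eq:FLM}
\ee
The function $\FLV^J$ is defined in the same way with the one-loop corrections to $\cF$. The difference in Eq.~\eqref{eq:FLM} is taken under the convolution integrals. The factors $r$ and $\cK$ are kept as series, and the final result is truncated at order $a_s^3$.

For a set $A$ of partons, let $\sP_A$ be the operator that replaces $\cF$ by the right-hand side of Eq.~\eqref{eq:F2}, including spin correlations. The reduced matrix element and the observable are evaluated for the event without $A$, at the same $\Phi_B$. If that event has incoming momenta $\omega'_{1,2}$, the weight is evaluated at $(\omega_1'+\sum_Ak^+,\omega_2')$. The operator does not act on the measure, and $\cP(A)$ is not expanded further. In the product $\sP_6\sP_4$, parton 4 is emitted first and parton 6 is emitted in the reduced process. We define
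\be
\begin{gathered}
A_4=k_4^+e^{-k_4^-/\Lambda}\,\sP_4,\qquad
A_4^{(1)}=k_4^+e^{-k_4^-/\Lambda}\,\sP_4^{(1)},\qquad
\Delta_4=t_1(k_4)-A_4,\\
A_{46}=k_4^+e^{-(k_4^-+k_6^-)/\Lambda}\,\big(\sP_{46}-\sP_6\sP_4\big),
\end{gathered}
\label{eq:A}
\ee
where $\sP_4^{(1)}$ contains the renormalized one-loop splitting function. The operators for parton 5 follow by exchanging the beams. We write $\Delta_J=\prod_{i\in J}\Delta_i$.

These operators are the integrands of $\cK^{\rm b}$. Indeed,
\be
\cK^{\rm b}=[\cB^{(1)},\Omega]+[\cB^{(2)},\Omega]-\cB^{(1)}[\cB^{(1)},\Omega]+O(a_s^3),
\ee
and the commutator with $\Omega$ inserts the total plus momentum of the emitted partons. For two partons this insertion and the symmetry factor give $(k_4^++k_6^+)/2$, which we may replace by $k_4^+$. The spin correlations average out, because the counter-event does not depend on the azimuths of the removed partons. Thus $\cK^{\rm b}_1$ is the integral of $A_4+A_4^{(1)}$ over $k_4$, plus the integral of $A_{46}$ over $k_4$ and $k_6$.

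We insert Eq.~\eqref{eq:key} into Eq.~\eqref{eq:four}. The sums over tagged partons cancel the factor $1/n!$ in Eq.~\eqref{eq:bracket}. With $\dk J=\prod_{i\in J}\dk i$, we find in $d$ dimensions
\be
\begin{split}
\Sigma_J={}&\int\dk J\Big\{\Delta_J\Big[\FLM^J+\FLV^J+\frac{a_s}\ep\big(\hat P_1^{(0)}+\hat P_2^{(0)}\big)\FLM^J\Big]
-\sum_{i\in J}A_i^{(1)}\Delta_{J\setminus i}\FLM^J\Big\}\\
&+\int\dk J\dk6\,\cR_J+O(a_s^4),
\end{split}
\label{eq:bare}
\ee
where
\be
\cR_J=\Big[\Delta_J-\sum_{i\in J}A_{i6}\,\Delta_{J\setminus i}\Big]\FLM^J(J,6).
\label{eq:R}
\ee
Functions without an argument have the partons in $J$ as their final state. A kernel in front of $\FLM^J$ acts on its weights.

\subsection{NLO and NNLO}

At NLO all $\Sigma_J$ vanish, and $\Sigma_{\rm jet}$ is a tree-level integral. At NNLO, $\Sigma_{\rm jet}$ is an NLO calculation and
\be
\sum_J\Sigma_J=\int\dk4\dk5\,\Delta_4\Delta_5\FLM^{\{4,5\}}+\int\dk4\,\Delta_4\FLM^{\{4\}}+\int\dk5\,\Delta_5\FLM^{\{5\}}+\FLM^\emptyset,
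\ee
with $r$ and $\cK$ at lowest order.

\subsection{\NtLO}

At this order we subtract the singularities of parton 6 as in an NLO calculation~\cite{FKS,CMR19}. The operator $S_6$ extracts the leading term for $E_6\to0$ and multiplies it by $\theta(\Em-E_6)$. The operator $C_{6l}$ extracts the leading term for $\eta_{6l}\to0$ at fixed energies, where $\eta_{kl}=(1-\cos\theta_{kl})/2$. Both are taken at fixed $\Phi_B$, and neither acts on the measure. The scales $\Em$ and $\Lambda$ are arbitrary and need not be small; one may take $\Em=\Lambda=Q/2$.

The counterterms are integrated in Appendix~\ref{app:int}, where all poles in Eq.~\eqref{eq:bare} are shown to cancel. The result is $\Sigma_J=\Sigma_J^{\rm R}+\Sigma_J^{\rm V}+\Sigma_J^{\rm C}$, with the following four-dimensional terms.

\begin{enumerate}
\item \underline{\bf Tree-level terms with an additional parton:}
\be
\Sigma_J^{\rm R}=\int\dk J\dk6\,(1-S_6)\Big(1-\sum_{l\in\{1,2\}\cup J}C_{6l}\Big)\cR_J .
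\label{eq:SR}
\ee

\item \underline{\bf Terms with tagged partons only:}
\be
\Sigma_J^{\rm V}=\int\dk J\Big\{\Delta_J\Big[(1+a_sI)\FLM^J+\FLV^{J,\rm fin}\Big]
-\sum_{i\in J}\big(A_i^{\rm fin}+a_sI_iA_i\big)\Delta_{J\setminus i}\FLM^J\Big\}.
\label{eq:SV}
\ee
The finite remainders $\FLV^{J,\rm fin}$ and $A_i^{\rm fin}$ are defined in Eq.~\eqref{eq:fin}. The operator $I$ refers to the partons of the matrix element that it multiplies, so in a counter-event it refers to the reduced process. With $d_{kl}=-2\,{\bf T}_k\cdot{\bf T}_l$, it reads
\be
\begin{split}
I={}&\sum_{k<l}d_{kl}\Big[\ln\frac{\Em^2}{E_kE_l}\ln\eta_{kl}+\frac12\ln^2\frac{E_k}{E_l}+{\rm Li}_2(1-\eta_{kl})-\frac{\pi^2}6+\frac{\pi^2}2\vartheta_{kl}\Big]\\
&+\sum_{l\ \rm outgoing}\Big[\gamma_l'-2\gamma_l\ln\frac{2E_l}\mu\Big].
\end{split}
\label{eq:I}
\ee
Here $\vartheta_{kl}=1$ if $k$ and $l$ are both incoming or both outgoing, and $\vartheta_{kl}=0$ otherwise. For the splitting $1\to1'+4$ described by $A_4$,
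\be
I_4=I(1,4,n)-I(1',n).
\label{eq:I4}
\ee
The auxiliary incoming parton $n$ moves along $p_2$, has energy $\Em$ and balances the color. In terms of the Casimirs $C_l$, the color factors are
\be
\begin{aligned}
d_{14}&=C_1+C_4-C_{1'},&\qquad d_{4n}&=C_4+C_{1'}-C_1,\\
d_{1n}&=C_1+C_{1'}-C_4,& d_{1'n}&=2C_{1'}.
\end{aligned}
\label{eq:colors}
\ee
The function $I_5$ follows by exchanging the beams.

\item \underline{\bf Terms with an additional convolution:}
\be
\begin{gathered}
\Sigma_J^{\rm C}=a_s\int\dk J\,\Delta_J\,(\cQ_1+\cQ_2)\FLM^J,\\
\cQ_{ca}(z;\omega)=P_{ca}(z)\ln\frac{\omega^2(1-z)^2}{z^2\mu^2}-P^\ep_{ca}(z).
\end{gathered}
\label{eq:SC}
\ee
The splitting functions and their plus prescription are given in Appendix~\ref{app:int}.
\end{enumerate}

\subsection{Cancellation of singularities}
\label{sec:cancel}

We now go through the limits of these integrands. We take $J=\{4,5\}$; for the other sets the corresponding partons are dropped. Limits that are related by exchanging the beams are discussed once.

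\paragraph{Parton 6 collinear.}
For $6\,\|\,1$, the triple-collinear function reduces to the iterated splitting in which parton 6 is emitted first, $\sP_{46}\to\sP_4\sP_6$. The reduced matrix element in $A_4$ is singular as well and gives $\sP_6\sP_4$. This cancels the second term of $A_{46}$, so that
\be
(A_4+A_{46})\FLM^J(J,6)\to k_4^+e^{-k_4^-/\Lambda}\,\sP_4\sP_6\FLM^J(J,6).
\ee
For $6\,\|\,2$ we have $k_6^+\to0$. Then $\sP_{46}$ is singular only if parton 6 is a gluon. By color coherence~\cite{CG}, this gluon couples to the total charge of partons 1 and 4. Hence $\sP_{46}\to\sP_6\sP_4$, and $A_{46}$ is integrable. For $6\,\|\,4$, neither $A_4$ nor $\sP_6\sP_4$ is singular, while $\sP_{46}$ and the full matrix element produce the same final-state splitting function. Both $t_1(k_4)$ and $k_4^+$ become $z$ times their value for the parent parton, with $z=E_4/(E_4+E_6)$.

Thus every collinear limit of $\cR_J$ is the usual NLO kernel applied to $\Delta_J\FLM^J(J)$, with an extra factor $z$ for a final-state splitting.

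\paragraph{Parton 6 soft.}
Each matrix element that contains parton 6 is multiplied by $g_s^2\sum_{k<l}d_{kl}e_{kl}$, where $e_{kl}=p_k\cdot p_l/(p_k\cdot k_6\;p_l\cdot k_6)$ and the sum runs over its other partons. The soft limit of $\sP_{46}$ is this factor for the partons $(1,4,n)$, and that of $\sP_6\sP_4$ is the factor for $(1',n)$. Using Eq.~\eqref{eq:colors}, we obtain
\be
S_6A_{46}=g_s^2\,\theta(\Em-E_6)\big[d_{14}\,e_{14}+d_{4n}(e_{42}-e_{12})\big]A_4 .
\label{eq:softA}
\ee
The collinear limits of these factors agree with the soft limits of the kernels found above. The operators in Eq.~\eqref{eq:SR} therefore remove all singularities of parton 6 at fixed $k_4$ and $k_5$.

\paragraph{Parton 4 collinear to the first beam.}
In this limit $t_1(k_4)\to k_4^+$ and $e^{-k_4^-/\Lambda}\to1$, so $\Delta_4\FLM^J$ is power suppressed. If the direction of parton 6 is held fixed, then $\sP_{46}\to\sP_6\sP_4$, and $A_{46}$ is suppressed too. In the triple-collinear limit $4\,\|\,6\,\|\,1$,
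\be
t_1(k_4)-A_4-A_{46}\to k_4^+\big[\sP_{46}-\sP_6\sP_4-(\sP_{46}-\sP_6\sP_4)\big]=0 .
\ee
The remaining term of Eq.~\eqref{eq:R}, $A_{56}\Delta_4\FLM^J$, is integrable at $6\,\|\,1$ and is suppressed by $\Delta_4$.

The counterterms for parton 6 must vanish in these limits as well. The collinear ones, and $\Sigma_J^{\rm C}$, do so because they contain $\Delta_J\FLM^J$. For the soft one we use ${\bf T}_{1'}={\bf T}_1+{\bf T}_4$ and $d_{42}+d_{45}=d_{4n}$. The eikonal factor for $(1,2,4,5)$, minus that for $(1',2,5)$, minus the bracket in Eq.~\eqref{eq:softA}, is then
\be
d_{45}\big[(e_{45}-e_{42})-(e_{15}-e_{12})\big].
\label{eq:quad}
\ee
This vanishes for $4\,\|\,1$. Each parenthesis is free of the leading singularity at $6\,\|\,4$ or $6\,\|\,1$, so Eq.~\eqref{eq:quad} is also suppressed in the triple-collinear limit. In the terms with $A_5$ or $A_{56}$, parton 5 is absent from the reduced process, and the analogous difference is zero.

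Finally, $\Sigma_J^{\rm V}$ contains the $\ep\to0$ limit of the virtual terms plus the integrated counterterms. The virtual terms in Eq.~\eqref{eq:bare} cancel for $4\,\|\,1$ by one-loop factorization, $\FLV^J\to\sP_4\FLV^J+\sP_4^{(1)}\FLM^J$. The integrated collinear counterterms multiply $\Delta_J\FLM^J$. The integrated soft counterterms leave the integral of Eq.~\eqref{eq:quad}. By Eq.~\eqref{eq:J} it vanishes at each order in $\ep$, since $\eta_{45}\to\eta_{15}$ and $\eta_{42}\to\eta_{12}$.

None of these cancellations requires parton 5 to be resolved, and each takes place separately in the terms with $t_2(k_5)$ and in their counterterms. The simultaneous limits along both beams are therefore covered as well.

\paragraph{Other limits of the tagged partons.}
Every term carries a factor $t_1(k_4)/u_1$ or $k_4^+/u_1$, and $t_1(k_4)\le k_4^+\le u_1$. Together with Eq.~\eqref{eq:supp}, this gives a suppression by $(k_4^+/Q)^\delta$. It removes all limits in which parton 4 is soft or collinear to the second beam, alone or together with other partons. If $4\notin J$, Eq.~\eqref{eq:supp} makes the convolution with $\cK_1$ converge at $u_1\to0$.

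The limits $4\,\|\,5$ and $4\,\|\,5\,\|\,6$ are singular only in terms proportional to $t_1(k_4)t_2(k_5)$. Where this product is nonzero, the polar angles satisfy $\cos\theta_4>0>\cos\theta_5$, and
\be
t_1(k_4)\,t_2(k_5)=4E_4E_5\cos\theta_4\,|\cos\theta_5|\le E_4E_5(\cos\theta_4-\cos\theta_5)^2\le2k_4\cdot k_5 .
\ee
These limits are therefore suppressed. At large momenta the integrals are cut off by the PDFs and by the exponentials in Eq.~\eqref{eq:A}.

This exhausts the soft and collinear limits of three partons. Equations~\eqref{eq:SR}, \eqref{eq:SV} and~\eqref{eq:SC} are thus separately finite.

\section{Quark- and gluon-initiated production}
\label{sec:channels}

The formulas above hold for all partonic channels. Apart from the matrix elements, only the weights $w^V$ depend on the process.

For a state produced in $q\bar q'$ annihilation, $V=\{q,\bar q'\}$ and Eq.~\eqref{eq:w} gives
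\be
\begin{aligned}
w_{q\bar q'}&=r_{q\bar q'}\big[y\,\cL_{q\bar q'}(z,1)+(1-y)\,\cL_{q\bar q'}(1,z)\big],\\
w_{qq}&=y\,r_{\bar q'q}\,\cL_{qq}(z,1)+(1-y)\,r_{q\bar q'}\,\cL_{qq}(1,z),\\
w_{a\bar q'}&=r_{q\bar q'}\,\cL_{a\bar q'}(z,1),\qquad
w_{qa}=r_{q\bar q'}\,\cL_{qa}(1,z),\qquad a\notin V .
\end{aligned}
\ee
The other nonzero weights follow from $q\leftrightarrow\bar q'$. For $q'=q$, the functions $c^V_{ab}$ are those of Ref.~\cite{inclZ} with all charges except that of $q$ set to zero. For $q'\ne q$ they are those of Ref.~\cite{inclW}. Because of the average in Section~\ref{sec:onebeam}, a vector current is sufficient even if $X$ has chiral or Yukawa couplings.

For a state produced in gluon fusion, $V=\{g,g\}$ and
\be
\begin{aligned}
w_{gg}&=r_{gg}\big[y\,\cL_{gg}(z,1)+(1-y)\,\cL_{gg}(1,z)\big],\\
w_{qg}&=r_{gg}\,\cL_{qg}(z,1),\qquad w_{gq}=r_{gg}\,\cL_{gq}(1,z),
\end{aligned}
\ee
where $q$ is any quark or antiquark. If both mechanisms contribute, as for photon pairs, both types of reference process appear in the sum over $V$.

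The reference processes do not in general reproduce the two-beam limits of $X$. For quarks, $r_{q\bar q'}$ and $r_{\bar q'q}$ differ if there is a forward-backward asymmetry. For gluons, the helicity correlation between the two beams depends on $X$. This causes no difficulty, because the operators in Eq.~\eqref{eq:A} act on the matrix elements of $X$ and $V$ separately and retain all spin correlations.

\section{Validation of results}
\label{sec:validation}

Besides the cancellation of poles in Appendix~\ref{app:int}, we have made three analytic checks.

First, for $J=\emptyset$ our formulas describe an NLO color-singlet cross section with modified weights, and can be compared with Sections~3.1 and~4.3 of Ref.~\cite{CMR19}. For $E_1=E_2=\sqrt s/2$, Eq.~\eqref{eq:I} gives $I=2\pi^2C_1/3$. Our finite remainder equals the one used there plus $-2a_s\gamma_1\ln(\mu^2/s)\FLM$. With $\omega/z=\sqrt s$, the kernel $\cQ$ equals $\cP'-\hat P^{(0)}_R\ln(\mu^2/s)$ in the notation of that reference. The integrated terms therefore agree.

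Second, the direct integration of Eq.~\eqref{eq:F2} in Appendix~\ref{app:K} reproduces the one-loop matching coefficients of Ref.~\cite{beam1}. This confirms the normalization of $\cB$ and the definition of $t$.

Third, we check the scale dependence of the tagged terms through \NtLO, which is sensitive to the order of the operators in Eq.~\eqref{eq:K}. Let $\hat P$ be the full DGLAP kernel. The matching coefficients satisfy $\dd\cI/\dd\ln\mu^2=\gamma_B\,\cI-\cI\hat P$, where $\gamma_B$ commutes with $\Omega$. Therefore
\be
\frac{\dd\cK}{\dd\ln\mu^2}=[\hat P,\cK]-[\hat P,\Omega].
\label{eq:RG}
\ee
We now differentiate the finite formulas with respect to $\ln\mu^2$ at fixed weights. By Eq.~\eqref{eq:fin}, the sum $\FLM+\FLV^{\rm fin}$ contributes $-a_s\gamma_l$ for every parton. The operator $I$ contributes $+a_s\gamma_l$ for every outgoing parton. The terms $A_4^{\rm fin}$ and $I_4$ replace $\gamma_{1'}$ by $\gamma_1$ in the counter-events, and $\cQ$ contributes $-a_sP$. In total, the weights are multiplied by $-(\hat P_1+\hat P_2)$. Adding Eq.~\eqref{eq:RG}, we find for each beam
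\be
-(W-\cK)\hat P-\hat P\cK+[\hat P,\cK]-[\hat P,\Omega]=-\hat P\,W .
\ee
This is the evolution of $\lla D\rra$ at fixed $\cL$ and $w^V$ that follows from $\dd\Gamma/\dd\ln\mu^2=-\Gamma\hat P$.

\section{Conclusions}
\label{sec:conclusions}

We have derived a local subtraction formula for the production of an arbitrary color-singlet state at \NtLO{} QCD. Its integrated counterterms are the inclusive coefficient functions in Eq.~\eqref{eq:inc}, the kernel $\cK$ built from two-loop beam functions, the elementary functions $I$ and $\cQ$, and those of the NNLO scheme used for $\Sigma_{\rm jet}$. All of them are known analytically. The process enters only through its amplitudes. To our knowledge, this is the first formula for hadron collisions that has at third order the two properties achieved at second order in Ref.~\cite{CMR19}.

The derivation rests on the factorization formulas and the power counting stated in Section~\ref{sec:notation}. We make no claim about numerical efficiency. An implementation will need amplitudes for $X+{\rm jet}$ that are stable close to the unresolved limits. The independence of the result of $\Lambda$ and $\Em$ will provide a test of such an implementation.

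\appendix

\section{Integrated subtraction terms}
\label{app:int}

The spin-averaged splitting functions are
\be
\begin{aligned}
P_{qq}(z,\ep)&=C_F\Big[\frac{1+z^2}{1-z}-\ep(1-z)\Big],&
P_{qg}(z,\ep)&=T_R\Big[1-\frac{2z(1-z)}{1-\ep}\Big],\\
P_{gq}(z,\ep)&=P_{qq}(1-z,\ep),&
P_{gg}(z,\ep)&=2C_A\Big[\frac z{1-z}+\frac{1-z}z+z(1-z)\Big].
\end{aligned}
\ee
We write $P(z,\ep)=P(z)+\ep P^\ep(z)+\dots$. In finite kernels, $P(z)\ln^m(1-z)$ stands for $(1-z)P(z)\,[\ln^m(1-z)/(1-z)]_+$. Then $\hat P^{(0)}_{ca}=P_{ca}+\gamma_a\delta_{ca}\delta(1-z)$. The constants are
\be
\begin{aligned}
\gamma_q&=\frac32C_F,&\qquad\gamma_q'&=\Big(\frac{13}2-\frac{2\pi^2}3\Big)C_F,\\
\gamma_g&=\frac{11}6C_A-\frac23T_Rn_f,&\gamma_g'&=\Big(\frac{67}9-\frac{2\pi^2}3\Big)C_A-\frac{23}9T_Rn_f .
\end{aligned}
\ee
We use $[\alpha_s]=a_se^{\ep\gamma_E}/\Gamma(1-\ep)$, $N_\ep=\Gamma^2(1-\ep)/\Gamma(1-2\ep)$, $\ell_l=\ln(2E_l/\mu)$ and $\ell_0=\ln(2\Em/\mu)$. After the azimuthal average,
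\be
g_s^2\dk{}=[\alpha_s]\mu^{2\ep}E^{1-2\ep}\dd E\,(\sin\theta)^{-2\ep}\,\dd\cos\theta,\qquad
\int_{-1}^1\frac{(\sin\theta)^{-2\ep}\,\dd\cos\theta}{1-\cos\theta}=-\frac{2^{-2\ep}N_\ep}\ep .
\ee

By Section~\ref{sec:cancel}, the counterterms for parton 6 involve only the standard NLO integrals~\cite{FKS}. The soft integral is $\int\dk6\,\theta(\Em-E_6)\,g_s^2e_{kl}=[\alpha_s]\cJ_{kl}$, with
\be
\begin{split}
\cJ_{kl}&=\frac{N_\ep}{\ep^2}\,e^{-2\ep\ell_0}\,\eta_{kl}^{-\ep}\;{}_2F_1(-\ep,-\ep;1-\ep;1-\eta_{kl})\\
&=e^{-2\ep\ell_0}\,\eta_{kl}^{-\ep}\Big[\frac1{\ep^2}+{\rm Li}_2(1-\eta_{kl})-\frac{\pi^2}6+O(\ep)\Big].
\end{split}
\label{eq:J}
\ee

For an incoming parton $l$ we set $E_6=(1-z)E_l$. The integral of $(1-S_6)C_{6l}$ is the kernel
\be
-[\alpha_s]N_\ep\Big[\frac{e^{-2\ep\ell_l}}\ep(1-z)^{-2\ep}P_{ca}(z,\ep)+\frac{C_l}{\ep^2}\,e^{-2\ep\ell_0}\,\delta_{ca}\delta(1-z)\Big],\qquad 2E_l=\frac\omega z .
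\ee
We expand it in distributions and add the PDF counterterm $a_s\hat P^{(0)}/\ep$. The sum is $a_s\cQ_{ca}+[\alpha_s]\,\cC_l\,\delta_{ca}\delta(1-z)$, with $\cC_l$ given below.

For an outgoing parent $l$ of flavor $f$, the tagged parton has energy $zE_l$ and supplies a factor $z$. We need
\be
\sum_c\int_0^1\dd z\,[z(1-z)]^{-2\ep}\,z\,P_{cf}(z,\ep)=-\frac{C_f}\ep-\gamma_f-\ep\gamma'_f+O(\ep^2).
\ee
This is multiplied by $-[\alpha_s]N_\ep e^{-2\ep\ell_l}/\ep$, and the same soft-collinear term is subtracted. The result is $[\alpha_s]\,\cC_l$. In both cases
\be
\cC_l=\frac{\gamma_l+2C_l(\ell_0-\ell_l)}\ep+2C_l(\ell_l^2-\ell_0^2)+\big[\gamma_l'-2\gamma_l\ell_l\big]_{l\ \rm outgoing}+O(\ep).
\ee

A matrix element with a given list of partons is thus multiplied by $[\alpha_s]{\bf I}$, where ${\bf I}=\sum_{k<l}d_{kl}\cJ_{kl}+\sum_l\cC_l$. In a counter-event of $A_4$, the collinear terms belong to partons 1 and 4 rather than to $1'$, and Eq.~\eqref{eq:softA} is added to the soft factor. The total is therefore ${\bf I}$ for the reduced process, plus ${\bf I}(1,4,n)-{\bf I}(1',n)$.

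The poles of one-loop corrections~\cite{Catani} are those of
\be
\cV=-\sum_{k<l}\frac{d_{kl}}{\ep^2}\Big(\frac{\mu^2}{4E_kE_l\eta_{kl}}\Big)^{\ep}\cos(\pi\ep\,\vartheta_{kl})-\sum_l\frac{\gamma_l}\ep .
\ee
We define the finite remainders in conventional dimensional regularization by
\be
\FLV=[\alpha_s]\cV\,\FLM+\FLV^{\rm fin},\qquad
A_4^{(1)}=[\alpha_s]\big[\cV(1,4,n)-\cV(1',n)\big]A_4+A_4^{\rm fin}.
\label{eq:fin}
\ee
The finiteness of $A_4^{\rm fin}$ follows from the collinear limit of the first equation for a single emitted parton. The poles of the bracket do not depend on the energy of $n$, because $d_{4n}+d_{1n}=d_{1'n}$. Like the splitting function, they depend only on $z$ and $p_1^+k_4^-$, so $A_4^{\rm fin}$ is finite at all angles.

It remains to add ${\bf I}$ and $\cV$ for each list of partons. The dipole terms combine to
\be
d_{kl}\Big[(\ell_k+\ell_l-2\ell_0)\Big(\frac1\ep-\ln\eta_{kl}\Big)+2\ell_0^2-\frac{(\ell_k+\ell_l)^2}2+{\rm Li}_2(1-\eta_{kl})-\frac{\pi^2}6+\frac{\pi^2}2\vartheta_{kl}\Big].
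\ee
Color conservation gives $\sum_{k\ne l}d_{kl}=2C_l$. The pole of this expression therefore cancels the terms $2C_l(\ell_0-\ell_l)/\ep$ in $\cC_l$, while the terms $\gamma_l/\ep$ cancel between $\cC_l$ and $\cV$. For the finite part we use
\be
\sum_l2C_l(\ell_l^2-\ell_0^2)=\sum_{k<l}d_{kl}(\ell_k^2+\ell_l^2-2\ell_0^2).
\ee
We obtain ${\bf I}+\cV=I+O(\ep)$, with $I$ as in Eq.~\eqref{eq:I}. This establishes Eqs.~\eqref{eq:SV} and~\eqref{eq:SC}.

\section{Transition functions}
\label{app:K}

We expand $\cI=1+a_s\cI^{(1)}+a_s^2\cI^{(2)}+\dots$ and $\cK=a_s\cK^{(1)}+a_s^2\cK^{(2)}+\dots$, and define $L=\ln(\Lambda\omega/\mu^2)-\gamma_E$. In light-cone variables, $g_s^2\dk{}=\frac12[\alpha_s]\mu^{2\ep}(k^+k^-)^{-\ep}\dd k^+\dd k^-$. The integral of Eq.~\eqref{eq:F2} is then
\be
\cB^{(1)}_{ca}(z;\omega)=-\frac{a_s}\ep\,e^{-\ep L}\Big(\frac{1-z}z\Big)^{-\ep}P_{ca}(z,\ep).
\ee
Its finite part is
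\be
\cI^{(1)}_{ca}(z;\omega)=C_aL^2\,\delta_{ca}\delta(1-z)+P_{ca}(z)\Big[L+\ln\frac{1-z}z\Big]-P^\ep_{ca}(z),
\ee
which is the Laplace transform of the coefficients in Ref.~\cite{beam1}. Since $\cK=\cI^{-1}[\cI,\Omega]$, and the commutator multiplies a kernel by $\omega(1-z)/z$, we find
\begin{align}
\cK^{(1)}_{ca}(z;\omega)&=\omega\,\frac{1-z}z\Big\{P_{ca}(z)\Big[L+\ln\frac{1-z}z\Big]-P^\ep_{ca}(z)\Big\},\\
\cK^{(2)}_{ca}(z;\omega)&=\omega\,\frac{1-z}z\,\cI^{(2)}_{ca}(z;\omega)
-\sum_e\int_z^1\frac{\dd x}x\,\cI^{(1)}_{ce}(x;\omega)\,\cK^{(1)}_{ea}\Big(\frac zx;\frac\omega x\Big).
\end{align}
The function $\cI^{(2)}$ is the coefficient of $a_s^2$ in the matching kernels of Ref.~\cite{beam2}, after the substitutions
\be
\delta(t)\to1,\qquad {\cal D}_0\to L,\qquad {\cal D}_1\to\frac{L^2}2+\frac{\pi^2}{12},\qquad
{\cal D}_2\to\frac{L^3}3+\frac{\pi^2}6L-\frac23\zeta_3,
\ee
where ${\cal D}_m=\mu^{-2}[\ln^m(t/\mu^2)/(t/\mu^2)]_+$. The distribution ${\cal D}_3$ multiplies $\delta(1-z)$ and drops out of $\cK$. Both $\cK^{(1)}$ and $\cK^{(2)}$ are ordinary functions of $z$, with at most powers of $\ln(1-z)$ at the endpoint.

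\end{document}
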